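# A short proof that regular LDPC codes achieve the key capacity of the BPSK Gaussian wiretap channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wong, Wong and Shea proved that a random regular LDPC code with a random subcode achieves the relaxed key capacity of the BPSK-constrained Gaussian wiretap channel with hard decisions at the destination. We give a short, self-contained proof for the same ensemble, scheme and rates. The main step bounds the probability that a word of weight $w$ is a codeword by looking only at the last $6w$ of its edges. This bound does not depend on the degrees, so no analysis of the weight enumerator's growth rate is needed. Secrecy follows from Jensen's inequality. No coding theorem or hashing theorem is quoted.

## 1. The theorem

Logarithms are binary, $h$ is the binary entropy function, $|x|$ is Hamming weight, and $a^+=\max(a,0)$.

**The channel.** The source sends $X_j\in\{\pm1\}$. The destination sees $Y_j=\operatorname{sgn}(\beta X_j+N_j)$, and the wiretapper sees $Z_j=\alpha\beta X_j+\tilde N_j$. Here $\alpha,\beta>0$ are fixed and the noises are independent $\mathcal N(0,\sigma^2)$ variables. Identify $\{\pm1\}$ with $\mathbb F_2$, and write $X,Y,Z$ for blocks of length $n$. By symmetry of the noise,
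$$Y=X+D,$$
where $D$ is independent of $(X,Z)$ and has i.i.d. Bernoulli$(p)$ entries, with $p=\Pr(N_1>\beta)\in(0,\frac12)$. For uniform inputs put
$$C_s=I(X_1;Y_1)=1-h(p),\qquad C_w=I(Y_1;Z_1).$$

**Achievability.** The parties may also exchange public messages, with transcript $F$. The source and destination then output keys $K,L\in\mathcal K$. Following [1], the pair $(R_k,R_l)$ is *achievable* if, for every $\varepsilon>0$ and all large $n$, some strategy satisfies

1. $\Pr(K\ne L)<\varepsilon$,
2. $I(K;F)<n\varepsilon$,
3. $I(K;Z\mid F)<n(R_l+\varepsilon)$,
4. $H(K)>n(R_k-\varepsilon)$,
5. $\log|\mathcal K|<H(K)+n\varepsilon$.

**The ensemble** [1, 2]. Fix degrees $c<d$. Put $r=c/d$, so the design rate is $R=1-r$. Take $n$ variable nodes with $c$ sockets each and $m=rn$ check nodes with $d$ sockets each. Match the $N=cn=dm$ sockets on the two sides uniformly at random. Let $M$ be the $m\times n$ matrix of edge multiplicities modulo 2, and let $C=\ker M$. Given a key length $0\le k\le Rn$, let $W$ be a uniformly random subspace of $C$ of dimension
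$$u=Rn-k.$$
We assume that $rn$ is an integer. Other lengths are handled by leaving fewer than $d$ channel uses idle.

**The scheme** [1].

- The source sends a uniform $X\in\mathbb F_2^n$.
- The destination draws $(M,W)$ independently of the transmission. It publishes $F=(M,W,S)$, where $S$ is a fixed representative of the coset $Y+C$. Publishing $S$ is equivalent to publishing the syndrome $MY$.
- The source decodes $X+S=(Y+S)+D$ to a nearest codeword $v\in C$, breaking ties arbitrarily. This is maximum-likelihood decoding.
- The keys $K$ and $L$ are the indices of $v+W$ and $Y+S+W$ in $C/W$.

If $M$ is rank deficient, then $|C/W|>2^k$, a case that [1] sets aside. To have the single alphabet $\mathcal K=\{0,1\}^k$, we keep the first $k$ bits of the index. This changes nothing at full rank. The error and leakage estimates in Sections 3 and 4 hold for the untruncated coset at every rank.

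**Theorem A** ([1, Theorem 2]). *Let $C_w\le R_c\le C_s$ and $R_l\ge0$, and put*
$$R_k=\min\{R_c-C_w+R_l,\ R_c\}.$$
*Then $(R_k,R_l)$ is achievable, and it is achieved by the scheme above with degrees that do not depend on $n$.*

The design rate is $R_c$ itself when $R_c$ is rational and below $C_s$. Otherwise it tends to $R_c$ as $\varepsilon\to0$, as in the closure argument of [1]. We deduce Theorem A from a more precise statement.

**Theorem B.** *Fix a rational $R\in(0,C_s)$ and any sufficiently large $d$ for which $c=(1-R)d$ is an integer. As $n\to\infty$, uniformly in $0\le k\le Rn$,*
$$\Pr(K\ne L)=O(n^{-2}),\qquad H(K\mid F)\ge k-O(1/n),$$
$$I(K;Z\mid F)\le(nC_w-u)^++O(\sqrt n).$$

## 2. Previous proofs and what is new

The proof in [1] bounds the leakage through a fictitious decoder at the wiretapper, so it needs two coding theorems. It computes the weight spectrum of $W$ by counting subspaces. It then imports the codeword probability estimates and the combined union and Shulman–Feder bound of Miller and Burshtein [3], together with positivity of the random coding exponent. Each of the two error probabilities is split into three terms for odd $d$, and six for even $d$. Muramatsu [4] had earlier treated a related scheme with two LDPC matrices and finite alphabets, also using two decoders.

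The shortest route I know from the literature replaces the second decoder by privacy amplification [5, 6]. It then quotes the theorem that regular LDPC codes approach the capacity of the binary symmetric channel ([3]; see [7, 8] for related ensembles).

Most of the work is then inside the quoted theorem. One must exclude codewords up to a relative weight that stays fixed as the degrees grow. The small-weight estimate of [3] uses all $cw$ edges at a word of weight $w$ and applies only when $w/n\le2/d$. So an intermediate range of weights needs a separate argument, with a cutoff tuned to the degrees. Other treatments obtain the distance by analysing an exponent function of the weight [7, 9, 10].

**The new step is Lemma 1(a).** It uses only the last $6w$ edges, and the degrees cancel. The intermediate range disappears, along with its tuned cutoff and its exponent analysis. The whole proof has one decoder and two weight ranges, and it does not distinguish odd from even degrees. Revealing edges one at a time is a standard technique, and MacKay [8] views the syndrome as a random walk. I have not found this truncated use of the walk elsewhere.

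The remaining ideas are known, and are proved here in the form needed:

- Lemma 1(b) is in [3] and goes back to Gallager [7].
- Counting competing noise patterns follows typical-set decoding [8].
- Lemma 3 adapts the Jensen argument for universal hashing of Bennett, Brassard, Crépeau and Maurer [5] and Hayashi [6], who also hashes with a random subcode. Our form includes the syndrome and covers all $R_l\ge0$ at once.

## 3. Reliability

**Lemma 1.** *Let $x\in\mathbb F_2^n$ have weight $w=tn$, where $0<t<1$.*

*(a) If $c\ge6$ and $t\le\frac12$, then $\Pr(x\in C)\le(48t/r)^{3w}$.*

*(b) In all cases, $\displaystyle \Pr(x\in C)\le(N+1)\Big(\frac{1+(1-2t)^d}{2}\Big)^{m}$.*

*Proof.* (a) Reveal the $cw$ edges at the support of $x$ one at a time. Call a check *odd* if it has so far received an odd number of them. Each step changes the number of odd checks by $\pm1$, and $x\in C$ exactly when this number ends at zero.

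Call a step *cancelling* if there are at most $6w$ odd checks just before it and the new edge hits one of them. The new edge goes to a uniformly chosen free check socket, and at least $N-cw\ge dm/2$ of these are free. So, given any past, a step is cancelling with probability at most
$$\frac{6wd}{dm/2}=\frac{12t}{r}.$$

Suppose $x\in C$. During the last $6w$ steps, the number of odd checks is at most $6w$, since it must reach zero in time. It also falls at least as often as it rises. Hence at least $3w$ of these steps are cancelling. This has probability at most
$$\binom{6w}{3w}\Big(\frac{12t}{r}\Big)^{3w}\le\Big(\frac{48t}{r}\Big)^{3w}.$$

(b) The edges at the support of $x$ occupy a uniformly random set of $tN$ check sockets. Instead, mark each check socket independently with probability $t$. Then all checks have an even number of marks with probability $\big((1+(1-2t)^d)/2\big)^m$. Conditioning on exactly $tN$ marks recovers the uniform set. The conditioning event has probability at least $1/(N+1)$, because the integer $tN$ is the mode of the binomial distribution. ∎

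**Proposition 2.** *Fix a rational $r$ with $h(p)<r<1$. For every sufficiently large fixed $d$ with $c=rd$ an integer, $\Pr(v\ne Y+S)=O(n^{-2})$.*

*Proof.* Choose $a\in(p,\frac12)$ with $h(a)<r$, and put
$$\delta=r^2/1000,\qquad \theta=\max\{1-2\delta,\ 4a-1\}<1.$$
These constants do not depend on $d$. Take $d$ so large that $c\ge6$ and
$$h(a)<r\big(1-\log(1+\theta^d)\big).\tag{1}$$

By Hoeffding's inequality, $|D|\le an$ except with exponentially small probability. Fix such a $D$; it is independent of $C$. A decoding error requires a nonzero $x\in C$ with $|D+x|\le|D|\le an$. We take a union bound over $x$, writing $|x|=w=tn$.

*Words with $t\le\delta$.* Use Lemma 1(a), the bound $\binom nw\le(e/t)^w$, and the inequality $48^3e/r^3\le1/(2\delta^2)$. These words contribute at most
$$\sum_{1\le w\le\delta n}\Big(\frac{48^3e\,t^2}{r^3}\Big)^w
\le\sum_{1\le w\le\delta n}2^{-w}\Big(\frac{w}{\delta n}\Big)^{2w}
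\le\sum_{w\ge1}\frac{2^{-w}w^2}{(\delta n)^2}=\frac{6}{(\delta n)^2}.$$

*Words with $t>\delta$.* At most $2^{nh(a)}$ words satisfy $|D+x|\le an$. Each has $t\le2a$, so those with $t>\delta$ have $|1-2t|\le\theta$. By Lemma 1(b), they contribute at most
$$(N+1)\,2^{nh(a)}\Big(\frac{1+\theta^d}{2}\Big)^{rn},$$
which is exponentially small by (1). ∎

## 4. Secrecy

Write $P(Y\mid Z)$ for the conditional probability of the realized value of $Y$ given $Z$, and similarly for other discrete variables. Put
$$J=n+\log P(Y\mid Z).$$

**Lemma 3.** *Fix any linear code $C\subseteq\mathbb F_2^n$. Let $Y$ be uniform, and let $S$ represent $Y+C$. Let $W$ be a uniform $u$-dimensional subspace of $C$, independent of $(Y,Z)$, and let $T=Y+S+W\in C/W$. For every $s\ge0$,*
$$I(T;Z\mid S,W)\le\mathbb E\,(J-u+s)^++\log(1+2^{-s}).$$

*Proof.* Let $Q=|C|2^{-u}$. Given $(S,W)$, the word $Y+S$ is uniform on $C$, so $T$ is uniform on $Q$ values. Therefore
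$$I(T;Z\mid S,W)=\log Q-H(T\mid Z,S,W)=\mathbb E\log\Big(Q\sum_{x\in W}P(Y+x\mid Z,S)\Big).$$

By symmetry, each nonzero $x\in C$ lies in $W$ with probability $(2^u-1)/(|C|-1)\le1/Q$. So, with $(Y,Z)$ fixed, the inner sum has mean at most $P(Y\mid Z,S)+1/Q$. Also $P(Y\mid Z,S)=P(Y\mid Z)/P(S\mid Z)$, because $S$ is a function of $Y$. Jensen's inequality over $W$ now gives
$$I(T;Z\mid S,W)\le\mathbb E\log\big(1+2^{J-u}G\big),\qquad G=\frac{|C|\,2^{-n}}{P(S\mid Z)}.$$

Since $S$ takes $2^n/|C|$ values, $\mathbb EG\le1$. Finally,
$$1+2^{J-u}G\le2^{(J-u+s)^+}\,(1+2^{-s}G).$$
Take logarithms and expectations, and apply Jensen's inequality to the second factor. ∎

## 5. Proof of the theorems

*Proof of Theorem B.* Since $R<C_s$, we have $r>h(p)$. Proposition 2 gives $P_e:=\Pr(K\ne L)=O(n^{-2})$. By Fano's inequality, both $H(K\mid L)$ and $H(L\mid K)$ are at most
$$\eta:=h(P_e)+nP_e=O(1/n).$$
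Given $F$, the key $L$ is uniform on $\{0,1\}^k$. Hence $H(K\mid F)\ge k-\eta$.

The variable $J$ is the sum of the $n$ i.i.d. terms $1+\log P(Y_j\mid Z_j)$. They have mean $C_w$, and they are bounded because $p\le P(Y_j\mid Z_j)\le1-p$. Thus $\mathbb E|J-nC_w|\le\sqrt{\operatorname{Var}J}=O(\sqrt n)$. Apply Lemma 3 with $s=0$ for each value of $M$. Since $L$ is a function of $(T,F)$,
$$I(K;Z\mid F)\le I(T;Z\mid F)+\eta\le\mathbb E(J-u)^++1+\eta\le(nC_w-u)^++O(\sqrt n).\qquad∎$$

*Proof of Theorem A.* Given $\varepsilon>0$, choose a rational $R\in(0,C_s)$ with $|R-R_c|<\varepsilon/2$, taking $R=R_c$ when possible. Put $k=\lfloor n\min\{R_k,R\}\rfloor$. The hypotheses give $0\le R_k\le R_c$ and $R_c-R_k\ge C_w-R_l$. Hence
$$k\ge n(R_k-\varepsilon/2)-1,\qquad u\ge n(R-R_k)\ge n(C_w-R_l-\varepsilon/2).$$
Apply Theorem B and let $n$ be large. Its first estimate gives condition 1. Its second gives $k-O(1/n)\le H(K\mid F)\le H(K)\le k$, and so conditions 2, 4 and 5. Its third gives condition 3. ∎

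**Two by-products.**

1. *No symmetry is needed at the wiretapper.* The proof applies unchanged to any memoryless channel from $X$ to $Z$, provided $D$ is independent of $(X,Z)$. The argument in [1] needs an output-symmetric channel from $Y$ to $Z$.

2. *The same scheme is strongly secret below the boundary.* Suppose $k/n\le R-C_w-2\gamma$ for a fixed $\gamma>0$, and take $s=\gamma n$ in Lemma 3. Since $J\le n$, the bound is at most $n\Pr(J>nC_w+\gamma n)+\log(1+2^{-\gamma n})$. This is exponentially small by Hoeffding's inequality. Adding the Fano terms gives $I(K;Z,F)=O(1/n)$, with no normalization by $n$.

## Appendix: the matching converse

The proof of Theorem A is complete. Taking $R_c=C_s$ in it gives the key rate $\min\{C_s-C_w+R_l,\ C_s\}$. To show that this is the relaxed key capacity at the given gain without appealing to [1], we include the standard converse argument of Maurer [11] and Ahlswede and Csiszár [12].

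Consider any strategy, possibly interactive. At a given time, let

- $A$ be the source's private randomness;
- $B$ be the destination's private randomness together with its received bits;
- $V$ be the public messages together with the wiretapper's observations.

Initially $I(A;B\mid V)=0$. A public message is a function of $(A,V)$ or of $(B,V)$, so adding it to $V$ cannot increase this quantity.

In a channel use, $X_j$ is a function of $(A,V)$, and $Z_j$ is independent of $B$ given $(A,V)$. Therefore
$$
\begin{aligned}
I(A;B,Y_j\mid V,Z_j)&=I(A;B\mid V,Z_j)+I(A;Y_j\mid B,V,Z_j)\\
&\le I(A;B\mid V)+H(Y_j\mid Z_j)-h(p).
\end{aligned}
$$
For the Gaussian channel, $H(Y_j\mid Z_j)$ is concave in the law of $X_j$ and unchanged by swapping the two inputs. It is therefore at most its value $1-C_w$ at the uniform law. Summing over channel uses and applying data processing gives $I(K;L\mid Z,F)\le n(C_s-C_w)$. The same argument with $Z$ deleted gives $I(K;L\mid F)\le nC_s$.

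By the chain rule and conditions 2 and 3,
$$
\begin{aligned}
I(K;L)&\le I(K;F)+\min\{I(K;Z\mid F)+I(K;L\mid Z,F),\ I(K;L\mid F)\}\\
&\le n\min\{C_s-C_w+R_l,\ C_s\}+2n\varepsilon .
\end{aligned}
$$
Fano's inequality with conditions 1 and 5 gives $I(K;L)\ge(1-\varepsilon)H(K)-n\varepsilon^2-1$. Use condition 4, and let $n\to\infty$ and then $\varepsilon\to0$. This yields $R_k\le\min\{C_s-C_w+R_l,\ C_s\}$. Maximizing over the gains $\beta$ allowed by the power constraint gives the capacity $C_{bq}(R_l)$ of [1].
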